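\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dist}{\mathop\mathrm{dist}\nolimits}
\numberwithin{equation}{section}

\title[A barrier for slowly twisted cones]{A barrier for slowly twisted cones: an elementary proof of non-uniqueness of blow-ups in a two-phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badger, Engelstein, and Toro showed that the common boundary of complementary NTA domains can have non-unique blow-ups, at a flat point or at a singular point, even though $\log(d\omega^-/d\omega^+)$ is continuous. We give a short proof that treats both cases at once. An explicit barrier, the maximum principle, and Harnack's inequality in a ball replace the compactness argument of the original proof and the elliptic theory behind it.
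\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof that blow-ups need not be unique in the two-phase problem for harmonic measure with continuous data. Let $\Omega^+=\Omega\subset\RR^n$ and $\Omega^-=\RR^n\setminus\overline\Omega$ be unbounded NTA domains \cite{JK} with the same boundary. Write $\omega^\pm$ for their harmonic measures, whose poles may be finite or at infinity \cite{KT99}. When these measures are mutually absolutely continuous, put
\[
h=\frac{d\omega^-}{d\omega^+}.
\]
A closed set $T$ is a \emph{(geometric) blow-up} of $\partial\Omega$ at $Q$ if, for some $r_i\downarrow0$, the sets $T_i=(\partial\Omega-Q)/r_i$ converge to $T$. Convergence means that $\sup_{T_i\cap B}\dist(\cdot,T)\to0$ and $\sup_{T\cap B}\dist(\cdot,T_i)\to0$ for every ball $B$.

Let $\Gamma_d$ be the set of boundary points at which every blow-up is the zero set $\Sigma_p$ of a homogeneous harmonic polynomial $p$ of degree $d$. By work of Kenig and Toro \cite{KT06} and Badger \cite{B}, finitely many of the sets $\Gamma_d$ cover $\partial\Omega$ when $\log h$ is continuous. When $\log h$ is H\"older continuous, each point has only one blow-up \cite{E,BET20}. Badger, Engelstein, and Toro proved that continuity is not enough for this.

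\begin{theorem}[{\cite[Theorem 1.1]{BET}}]\label{t:main}
Let $d=1$ or $d=3$. There are complementary NTA domains $\Omega^\pm\subset\RR^3$ with $\log h\in C(\partial\Omega)$ and a point of $\Gamma_d$ at which $\partial\Omega$ has more than one blow-up.
\end{theorem}

\begin{remark}
As in \cite{BET}, the boundaries below are Ahlfors regular and are smooth except at one point, where they have a continuum of blow-ups. The proof applies to every choice of poles.
\end{remark}

For $d=3$, the proof in \cite{BET} slowly twists the zero set of a cubic found by Szulkin \cite{S}. For $d=1$, it uses a different surface, adapted from \cite{T}. In each case the Green functions are pulled back to a cone, where they solve equations with variable coefficients. Their rescalings are compact in $C^{1,\alpha}$ by the Caffarelli--Fabes--Mortola--Salsa estimate, the doubling property of harmonic measure, and uniform Schauder estimates. The limits are then identified by a uniqueness theorem that rests on the boundary Harnack principle.

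We take from \cite{BET} the twist and the use of central symmetry, and apply them in both degrees. None of the analytic steps just listed is needed. Instead, we compare a positive harmonic function $u$ directly with the twisted polynomial $P$ that defines the domain. The key observation is that
\[
W=1-\exp\left(-P/|X|^d\right)
\]
is strictly superharmonic in $\{P>0\}$ near the origin. This barrier shows that $P$ is harmonic up to a small \emph{relative} error, all the way to the boundary. Harnack's inequality then makes $u/P$ almost constant on small spheres, and continuity of $h$ follows by symmetry.

The Harnack step is the familiar oscillation argument of Moser \cite{M}, in the form used for quotients in Krylov's boundary estimate \cite[Theorem 9.31]{GT} and in \cite{JK}. Exponential barriers and interior balls go back to Hopf's lemma. A centrally symmetric spiral interface was constructed before \cite{BET} by Allen and Kriventsov \cite{AK}, in their study of the Alt--Caffarelli--Friedman functional.

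Theorem \ref{t:main} is proved in \S\ref{s:example}. In \S\ref{s:further} we note that the same proof answers a question from \cite{BET}.

\section{The Example: Non-Unique Flat and Singular Tangents}\label{s:example}

Below, $B_r$ is the open ball of radius $r$ about the origin, and $c,C$ are positive constants that do not depend on the scale and may change from line to line.

\subsection{Construction and Geometric Properties}

Let
\[
p=x\quad\text{if }d=1,\qquad p=x^3-3xy^2+z^3-\tfrac32(x^2+y^2)z\quad\text{if }d=3.
\]
In both cases $p$ is an odd homogeneous harmonic polynomial with $p(e_1)=1$ and $p(e_2)=0$. Moreover,
\begin{equation}\label{e:p}
\nabla p\ne0\text{ on }\RR^3\setminus\{0\},\qquad \Sigma_p\cap\Sph^2\text{ is a smooth Jordan curve.}
\end{equation}
This is clear for $d=1$, and for $d=3$ it is Szulkin's example.\footnote{Here is a verification. Since $X\cdot\nabla p=3p$ and $p(0,0,z)=z^3$, it suffices to study the zeros of $p$ on the cylinder $x^2+y^2=1$. There $p=\cos3\phi+q(z)$ with $q(z)=z^3-\frac32z$. The critical values of $\cos 3\phi$ are $\pm1$ and those of $q$ are $\pm1/\sqrt2$, so no zero is critical. Also, $\{|q|\le1\}$ is an interval, with $|q|=1$ only at its endpoints. In each strip $k\pi/3\le\phi\le(k+1)\pi/3$, the zero set is a graph over this interval that joins the only zero on one edge to the only zero on the other. The six arcs form one closed curve.}

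Fix a smooth function $\theta:\RR\to\RR$ with $\theta(t)=\log|t|$ for $t\le-1$ and $\theta(t)=0$ for $t\ge0$. Then $\theta(t)\to\infty$ as $t\to-\infty$, while
\[
\epsilon(\rho):=\sup_{t\le\log\rho}\big(|\theta'(t)|+|\theta''(t)|\big)
\]
is bounded and tends to $0$ as $\rho\downarrow0$. Let $R_\alpha$ be the rotation through the angle $\alpha$ about the $z$-axis. Put $\Phi(0)=0$ and
\[
\Phi(X)=R_{\theta(\log|X|)}X,\qquad P=p\circ\Phi^{-1},\qquad \Omega^\pm=\{\pm P>0\},\qquad\Sigma=\partial\Omega^\pm=\Phi(\Sigma_p).
\]
The map $\Phi$ preserves $|X|$, and its inverse is obtained by changing $\theta$ to $-\theta$. In particular, $P$ is odd and $\Omega^-=-\Omega^+$.

\begin{lemma}\label{l:geometry}
The sets $\Omega^\pm$ are the images of complementary half-spaces under a bi-Lipschitz map of $\RR^3$ onto itself. Hence they are NTA domains with Ahlfors regular boundary. The blow-ups of $\Sigma$ at $0$ are exactly the cones $R_\alpha\Sigma_p$, $\alpha\in\RR$. Thus $0\in\Gamma_d$, and the blow-up at $0$ is not unique.
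\end{lemma}

\begin{proof}
By \eqref{e:p}, some diffeomorphism of $\Sph^2$ takes the equator to $\Sigma_p\cap\Sph^2$. Its homogeneous extension of degree one is bi-Lipschitz and takes a plane to $\Sigma_p$. The map $\Phi$ is bi-Lipschitz too, since $\|D\Phi^{\pm1}\|\le1+\sup|\theta'|$. Bi-Lipschitz maps of $\RR^3$ preserve the corkscrew and Harnack chain conditions that define NTA domains, and they preserve Ahlfors regularity.

The map $\Phi_r(X)=\Phi(rX)/r$ preserves $|X|$ and takes $\Sigma_p$ onto $\Sigma/r$. If $L\ge1$ and $0<|X|\le L$, the mean value theorem gives
\[
|\Phi_r(X)-R_{\theta(\log r)}X|\le\epsilon(Lr)\,|X|\,\big|\log|X|\big|,
\]
which tends to $0$ uniformly as $r\downarrow0$. So $\Sigma/r_i\to R_\alpha\Sigma_p$ whenever $r_i\downarrow0$ and $R_{\theta(\log r_i)}\to R_\alpha$. Every sequence $r_i\downarrow 0$ has a subsequence of this kind. Every $\alpha$ occurs, because $\theta$ is continuous and tends to infinity. Finally, $e_1$ lies in $R_{-\pi/2}\Sigma_p$ but not in $\Sigma_p$.
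\end{proof}

\subsection{Potential Theory for the Example}

Write $\Omega=\Omega^+$, $D_r=\Omega\cap B_r$, and $S_r=\Omega\cap\partial B_r$. Besides the maximum principle, we use three classical facts about harmonic functions (see \cite[Chapter 2 and Lemmas 3.4 and 6.18]{GT}).
\begin{enumerate}
\item[(a)] The Dirichlet problem with continuous data is solvable in a bounded open set whose complement has positive lower density at each boundary point. By Lemma \ref{l:geometry}, $D_r$ is such a set.
\item[(b)] If $v\ge0$ is harmonic in $B(Z,\rho)\subset\RR^3$, then $v(X)\ge\frac14(1-|X-Z|/\rho)\,v(Z)$ there.
\item[(c)] A positive harmonic function that vanishes continuously on a smooth open piece of the boundary is $C^1$ up to that piece, and its gradient does not vanish there.
\end{enumerate}
Fact (c) is used only qualitatively.

\begin{lemma}[$P$ is almost harmonic]\label{l:barrier}
Let $\rho$ be small, and let $H$ be the harmonic function in $D_\rho$ with boundary values $P$. Then
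\[
\left|\frac{H(X)}{P(X)}-1\right|\le C\epsilon(\rho)\left(\frac{\rho}{|X|}\right)^d\quad\text{for all }X\in D_\rho.
\]
\end{lemma}

\begin{proof}
Write $X=e^t\xi$ with $\xi\in\Sph^2$, so that $|X|^2\Delta=\partial_t^2+\partial_t+\Delta_\xi$. Then $P=|X|^dY$, where $Y(t,\xi)=p(R_{-\theta(t)}\xi)$. For each $t$, the function $Y(t,\cdot)$ is a rotated copy of $p|_{\Sph^2}$. With $\lambda=d(d+1)$, it follows that
\[
\Delta_\xi Y=-\lambda Y,\qquad \lambda Y+|\nabla_\xi Y|^2\ge c\quad\text{on }\{Y\ge0\}.
\]
The inequality holds by compactness, since $\nabla p$ is nonzero and tangent to $\Sph^2$ along $\Sigma_p\cap\Sph^2$. By the chain rule, $|Y_t|+|Y_{tt}|\le C\epsilon(\rho)$ in $D_\rho$. Put $W=1-e^{-Y}$, so that $0\le W\le Y\le C$ in $\Omega$. For small $\rho$, we have in $D_\rho$
\begin{align*}
|X|^2|\Delta P|&=|X|^d\,|Y_{tt}+(2d+1)Y_t|\le C\epsilon(\rho)\rho^d,\\
|X|^2\Delta W&=e^{-Y}\big(Y_{tt}+Y_t-Y_t^2-\lambda Y-|\nabla_\xi Y|^2\big)\le-c.
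\end{align*}
Hence, for $N=(C/c)\epsilon(\rho)\rho^d$, both functions $NW\pm(H-P)$ are superharmonic in $D_\rho$. Their lower limits are nonnegative at every boundary point, the origin included, because $W\ge0$ and $H-P$ vanishes continuously on $\partial D_\rho$. The maximum principle gives $|H-P|\le NW\le NY=NP/|X|^d$.
\end{proof}

Next we record Hopf's lemma with a constant that is independent of the scale. Let $A_r=\Phi(re_1)\in S_r$.

\begin{lemma}\label{l:hopf}
There are $K\ge2$ and $0<\gamma<1$ such that, for every $r>0$ and every harmonic function $v\ge0$ in $D_{Kr}$, we have $v/P\ge\gamma\,(v/P)(A_r)$ on $S_r$.
\end{lemma}

\begin{proof}
Dilating $\Omega$ only translates $\theta$, and the constants below depend on $\theta$ only through $\sup(|\theta'|+|\theta''|)$. So we may take $r=1$, and then $P(A_1)=1$. On the shell $\frac12\le|X|\le2$ we have $c\le|\nabla P|\le C$ and $|D^2P|\le C$.

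Given $X\in S_1$, let $\nu=\nabla P(X)/|\nabla P(X)|$ and $Z=X+\sigma\nu$, where $0<\sigma\le\frac16$ is a small constant. If $X+E\in \overline{B(Z,\sigma)}$, then $|E|^2\le2\sigma\,\nu\cdot E$, so Taylor's formula gives
\[
P(X+E)\ge P(X)+c\,\nu\cdot E-C|E|^2\ge P(X).
\]
Since $|\nabla P|\le C$, the larger ball $B(Z,\sigma+\tau)$ lies in $D_2$, where $\tau\le\sigma$ is a small fixed multiple of $P(X)$. Fact (b) in this ball yields $v(X)\ge cP(X)v(Z)$.

The points $Z$ and $A_1$ lie in $D_2$ at distance at least $c$ from $\Sigma$. As $\Omega$ is a bi-Lipschitz image of a half-space, they are joined in $\Omega$ by a curve (the image of a segment) that has length at most $C$ and stays at distance at least $c$ from $\Sigma$. For $K$ large, Harnack's inequality along this curve gives $v(Z)\ge c\,v(A_1)$.
\end{proof}

Now let $u$ be a positive harmonic function in some $D_\rho$ that vanishes continuously on $\Sigma\cap B_\rho$. By (c), the quotient $u/P$ extends to a positive continuous function on $(\overline\Omega\cap B_\rho)\setminus\{0\}$, equal to $|\nabla u|/|\nabla P|$ on $\Sigma$. In particular,
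\[
\eta(r):=\frac{\sup_{S_r}u/P}{\inf_{S_r}u/P}-1
\]
is locally bounded on $(0,\rho)$.

\begin{lemma}\label{l:osc}
For every such $u$, we have $\eta(r)\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $r$ be small and let $H$ be the function of Lemma \ref{l:barrier} in $D_{Kr}$. Then $|H/P-1|\le\delta$ on $S_r$, where $\delta=CK^d\epsilon(Kr)$. Put $b=\eta(Kr)$, and multiply $u$ by a constant so that $1\le u/P\le1+b$ on $S_{Kr}$. By the maximum principle,
\[
v_1=u-H\quad\text{and}\quad v_2=(1+b)H-u
\]
are nonnegative in $D_{Kr}$. Their sum is $bH$, so the numbers $a_j=\gamma\,(v_j/P)(A_r)\ge0$ satisfy $a_1+a_2\ge\gamma b(1-\delta)$. Applying Lemma \ref{l:hopf} to $v_1$ and $v_2$, we get
\[
1-\delta+a_1\le u/P\le(1+b)(1+\delta)-a_2\quad\text{on }S_r.
\]
Therefore, for all $r$ less than some $r_0$,
\begin{equation}\label{e:step}
\eta(r)\le\left(\frac{1+\delta}{1-\delta}-\gamma\right)b+\frac{2\delta}{1-\delta}\le\left(1-\frac\gamma2\right)\eta(Kr)+C\epsilon(Kr).
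\end{equation}
Iterating \eqref{e:step} from $[r_0,Kr_0]$ shows that $\eta$ is bounded near $0$. Thus $\ell=\limsup_{r\downarrow0}\eta(r)$ is finite and satisfies $\ell\le(1-\gamma/2)\ell$. Hence $\ell=0$.
\end{proof}

In view of Lemma \ref{l:geometry}, the following argument completes the proof of Theorem \ref{t:main}.

\begin{proof}[Proof that $\log h$ is continuous]
Let $u^\pm$ be the Green functions of $\Omega^\pm$ with the same poles as $\omega^\pm$, extended by zero. Near $\Sigma$ they are continuous, and they are positive and harmonic on their respective sides. They satisfy
\[
\int\varphi\,d\omega^\pm=\int u^\pm\Delta\varphi
\]
for all test functions $\varphi$ that vanish near the poles. (For poles at infinity, this identity defines $\omega^\pm$.) Testing with a bump function on $B_r$ gives $\omega^\pm(\{0\})\le Cr\sup_{B_r}u^\pm\to0$. On $\Sigma\setminus\{0\}$, fact (c) and Green's formula give $d\omega^\pm=|\nabla u^\pm|\,d\Haus^2$. So $\omega^+$ and $\omega^-$ are mutually absolutely continuous, and $h=|\nabla u^-|/|\nabla u^+|$ is positive and continuous on $\Sigma\setminus\{0\}$. It remains to show that $h$ has a positive finite limit at $0$.

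Since $\Omega^-=-\Omega$, Lemma \ref{l:osc} applies to both $u(X)=u^+(X)$ and $\tilde u(X)=u^-(-X)$. Put $f=u/P$ and $g=\tilde u/P$. Because $|\nabla P|$ is even,
\[
h(Q)=\frac{g(-Q)}{g(Q)}\cdot\frac{g(Q)}{f(Q)}\quad\text{for }Q\in\Sigma\setminus\{0\}.
\]
Both $Q$ and $-Q$ lie in the closure of $S_{|Q|}$, so the first factor tends to $1$ as $Q\to0$ by Lemma \ref{l:osc}. For the second factor, let $m(r)$ and $M(r)$ be the infimum and supremum of $g/f=\tilde u/u$ on $S_r$, with $r$ small. The maximum principle gives $m(r)u\le\tilde u\le M(r)u$ in $D_r$, so the intervals $[m(r),M(r)]\subset(0,\infty)$ decrease as $r\downarrow0$. By Lemma \ref{l:osc}, $M(r)/m(r)\to1$. The intervals therefore shrink to a point $\kappa\in(0,\infty)$, and $h(Q)\to\kappa$.
\end{proof}

\section{Further Directions and a Question}\label{s:further}

The argument does not require the rotations to share an axis. This gives a positive answer to \cite[Question 4.2]{BET}.

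\begin{theorem}
Let $n\ge2$, and let $\mathcal C$ be a nonempty compact connected set of hyperplanes through the origin in $\RR^n$. There are complementary NTA domains with $\log h\in C(\partial\Omega)$ for which the set of blow-ups of $\partial\Omega$ at $0$ is $\mathcal C$.
\end{theorem}

\begin{proof}
Fix $V_0\in\mathcal C$. For each $k\ge1$, there is a finite $1/k$-dense sequence in $\mathcal C$ that starts and ends at $V_0$ and has steps of size at most $1/k$. Concatenating these gives a sequence $(V_j)_{j\ge0}$ whose steps tend to zero and whose set of limit points is $\mathcal C$. Choose skew-symmetric matrices $T_j\to0$ with $e^{T_j}V_j=V_{j+1}$. Choose also a smooth $\chi:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. For $t\ge0$, let $R(t)$ be a fixed rotation taking $\{x_1=0\}$ to $V_0$, and define inductively
\[
R(-j-s)=e^{\chi(s)T_j}R(-j)\qquad(j\ge0,\ 0\le s\le1).
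\]
As $t\to-\infty$, we have $\|R'(t)\|+\|R''(t)\|\to0$, and the set of limit points of $R(t)\{x_1=0\}$ is $\mathcal C$.

Now repeat \S\ref{s:example} with $p=x_1$, with $R(t)$ in place of $R_{\theta(t)}$, and with $\|R'\|+\|R''\|$ in the definition of $\epsilon$. The blow-ups at $0$ are the limit points just described. The dimension affects only three harmless details: the coefficient of $\partial_t$ in $|X|^2\Delta$ becomes $n-2$, the constant in (b) becomes $2^{1-n}$, and the bound for $\omega^\pm(\{0\})$ becomes $Cr^{n-2}\sup_{B_r}u^\pm$.
\end{proof}

The proof in \S\ref{s:example} also gives a rate. There $\epsilon(r)\le2/|\log r|$ for small $r$, so by \eqref{e:step} the function $\beta(r)=\eta(r)|\log r|$ satisfies $\beta(r)\le(1-\gamma/4)\beta(Kr)+C$ for small $r$. Hence $\beta$ is bounded near $0$, and
\[
|\log h(Q)-\log h(0)|\le\frac{C}{\log(1/|Q|)}\quad\text{for }Q\in\Sigma\text{ near }0.
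\]
This modulus only just fails the Dini condition, which suggests a question that we do not address here.

\begin{question}
If $\Omega^\pm$ are complementary NTA domains and $\log h$ is Dini continuous, is the blow-up unique at every boundary point?
\end{question}

\end{document}
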